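\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Measuring $p$-hacking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the distribution of published $p$-values reveals how much $p$-hacking there is. Researchers whose planned $t$-test falls short of a threshold may search over specifications using any strategy, insignificant results may be published according to any rule, and the distribution of true effects is unrestricted. Let $s$ bound the standard deviation of the change in the estimate caused by one change of specification, in units of its standard error. The share of significant results that are due to $p$-hacking is point identified if and only if $s<1$. In that case the extent of publication bias and the $p$-curve that would prevail without either distortion are identified as well. We also find the exact exponent of the optimal rate. From $n$ significant $p$-values, the share can be estimated, bounded from both sides, and distinguished from zero at rate $n^{-\gamma(s)/2+o(1)}$ and no faster, where $\gamma(s)$ is an explicit hitting probability of planar Brownian motion. No replications or standard errors are needed.

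\bigskip
\noindent\textbf{Keywords:} $p$-curve, specification search, publication bias, nonparametric identification, minimax rate, uncertainty principle
\end{abstract}

\newpage

\section{Introduction}

A reader of an empirical literature would like to know what fraction of its significant results are significant only because researchers searched for them. \citet{elliott2022} derived restrictions that the distribution of $p$-values across studies, the \emph{$p$-curve} \citep{simonsohn2014}, satisfies in the absence of $p$-hacking, and turned them into tests. Such tests leave the reader's question open. A rejection does not say how much $p$-hacking there is, and it may be due to publication bias alone. A non-rejection says little, because power can be low \citep{elliott2025}.

Later work has sharpened the tests and exposed their limits. \citet{kudrin2024} bounds the share of selectively reported results from below. \citet{faridani2025} constructs a test that is consistent against every detectable distortion. He also shows that some distortions are undetectable, so that no upper bound on their consequences is available without restricting their form. Attempts to separate $p$-hacking from publication bias have relied on a specified distribution of effects or test statistics, or on additional data.\footnote{\citet{brodeur2016} compare published statistics to benchmark distributions under monotone selection, and \citet{moss2023} and \citet{cai2026} work with normally distributed effects. \citet{brodeur2023} use data on journal submissions. In models without $p$-hacking, \citet{andrews2019} identify publication bias from replications or from independence between effects and standard errors, and \citet{chen2025} identify the distribution of absolute effects from a range of $t$-statistics that is assumed to be undistorted.}

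We consider the problem of \emph{measuring} $p$-hacking from the $p$-curve alone, for an arbitrary distribution of true effects. We study threshold $p$-hacking, the behavior that motivates the search for humps below $0.05$: a researcher keeps the planned result if it is significant enough, and otherwise may search. We do not model how she searches or which insignificant results get published. Hacked results can take any significant value, so no part of the $p$-curve is assumed to be clean.

The answer depends on one number, the \emph{step size} $s$, which measures how far one change of specification moves the estimate relative to its standard error. Our first result is that the share of hacked results is point identified if and only if $s<1$. For equally precise specifications, this means that their correlation exceeds $1/2$. When $s<1$, the size of the file drawer and the distribution of true effects (up to sign) are also identified, so that $p$-hacking and publication bias are separated. This gives an exact boundary between what \citet{simonsohn2020} calls slow and fast $p$-hacking.

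Our second and main result determines how accurately the share can be recovered. An error of size $\varepsilon$ in the distribution function of the $p$-values causes a worst-case error of $\varepsilon^{\gamma(s)+o(1)}$ in the share. The exponent $\gamma(s)$ is the harmonic measure of a line in an explicit planar domain, and it falls continuously from one to zero as $s$ rises from zero to one. From this we obtain estimators, finite-sample confidence intervals, and a test for $p$-hacking that is robust to publication bias, all with the optimal rate exponent. The intervals are two-sided, so they can also establish that a literature contains little $p$-hacking.

\section{The p-curve under threshold p-hacking}
\label{sec:model}

Here we describe the model and characterize when the extent of $p$-hacking is identified.

\subsection{Setup}

Researchers use two-sided $t$-tests. Let $\phi$ and $\Phi$ be the standard normal density and cumulative distribution function (CDF), and let $cv(p):=\Phi^{-1}(1-p/2)$. Fix a level $\alpha\in(0,1)$. A statistic is \emph{significant} if its absolute value exceeds $c:=cv(\alpha)$.

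Each study has a type $\vartheta$, drawn from an unrestricted distribution. Given $\vartheta$, the $t$-statistics $(T_1,\dots,T_M)$ of the available specifications are jointly normal with unit variances. Their means $h_1,\dots,h_M$ and their correlations depend on $\vartheta$. The number $M\ge2$ is only an upper bound, since statistics may be repeated. The statistic $T_1$ belongs to the planned specification, and we call the distribution $\Pi$ of $|h_1|$ the distribution of true effects. The researcher reports $T_J$, where the index $J$ may depend in any way on $\vartheta$, on all $M$ statistics, and on further randomness. The result is then published or not. We refer to the joint distribution of all these variables as a \emph{literature}. There is no $p$-hacking if $J=1$ almost surely.

\begin{assumption}[Threshold $p$-hacking]\label{ass:threshold}
There is $\bar c\ge c$ such that, almost surely, $J=1$ whenever $|T_1|>\bar c$, and $|T_J|>c$ whenever $|T_1|>c$.
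\end{assumption}

The threshold approach of \citet{elliott2025} is a special case with $\bar c=c$. A larger $\bar c$ allows researchers to have private targets that are stricter than $\alpha$.

\begin{assumption}[Publication]\label{ass:publication}
On the event $|T_J|>c$, the probability of publication given $(\vartheta,T_1,\dots,T_M,J)$ is a positive constant.
\end{assumption}

This is the usual assumption behind analyses of significant $p$-values \citep[e.g.,][]{simonsohn2014,chen2025}. The publication of insignificant results is unrestricted.

\begin{definition}[Step]\label{def:step}
Fix $s>0$ and $b\ge0$. In a study of type $\vartheta$, specification $j$ is \emph{within one step} of specification $l$ if, for some $\kappa\in\mathbb R$,
\[
\Var(T_j-\kappa T_l\mid\vartheta)\le s^2\qquad\text{and}\qquad |h_j-\kappa h_l|\le b .
\]
\end{definition}

\begin{assumption}[Step size]\label{ass:step}
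Almost surely, if $J\ne1$ and $|T_J|>\bar c$, then $J$ is within one step of a specification $l$ with $|T_l|\le\bar c$.
\end{assumption}

Given Assumption \ref{ass:threshold}, this holds for any choice rule if all specifications are within one step of the planned one. It also holds if researchers move one step at a time and stop at the latest when $\bar c$ is exceeded, however far they have traveled by then.

To interpret $s$, let $T_j=\hat\theta_j/\mathrm{se}_j$ and take $\kappa=\mathrm{se}_l/\mathrm{se}_j$. Then $T_j-\kappa T_l=(\hat\theta_j-\hat\theta_l)/\mathrm{se}_j$. Thus $s$ bounds the standard deviation of the change in the estimate, and $b$ bounds the change in its bias, both in units of the new standard error. In the following examples the estimators are unbiased and $b=0$.
\begin{enumerate}[label=(\roman*)]\setlength\itemsep{0pt}
\item If the two estimators have equal standard errors and correlation $\rho$, then $s^2=2(1-\rho)$.
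\item If $\hat\theta_l$ is efficient, then $s^2=1-\mathrm{se}_l^2/\mathrm{se}_j^2<1$ \citep{hausman1978}. Discarding one of two equally strong, uncorrelated instruments gives $s^2=1/2$ asymptotically under homoskedasticity.
\item For a sample mean, dropping a predetermined fraction $x$ of the observations, or enlarging the sample by a fraction $x$, gives $s^2=x$.
\end{enumerate}
We write $\mathcal P(s,M,b,\bar c)$, or $\mathcal P_s$ for short, for the set of literatures satisfying Assumptions \ref{ass:threshold}--\ref{ass:step}. This set grows with each of its arguments.

The meta-analyst observes the CDF $G$ of the published significant $p$-values. The main object of interest is the share of these results that are due to $p$-hacking,
\[
\tau:=\Pr\left(|T_1|\le c\ \big|\ |T_J|>c\right).
\]
Let $q:=\Pr(|T_J|>c)$ be the fraction of all studies, published or not, that end with a significant result. Let $G_0$ be the CDF of the planned $p$-values. This is the distribution that would be observed without $p$-hacking and publication bias, whose density \citet{elliott2022} analyze. All three objects are determined by $H:=G_0/q$, because
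\begin{equation}\label{eq:H}
\tau=1-H(\alpha),\qquad q=1/H(1),\qquad G_0=H/H(1).
\end{equation}

\subsection{Identification}

The next theorem locates the boundary of identification at a step size of one standard error.

\begin{theorem}[Identification]\label{thm:id}
\text{ }
\begin{enumerate}[label=(\roman*)]\setlength\itemsep{0pt}
\item Suppose that two literatures satisfy Assumptions \ref{ass:threshold}--\ref{ass:step} with $s<1$, possibly for different values of $(s,M,b,\bar c)$. If they have the same $G$, then they have the same $\tau$, $q$, $G_0$, and $\Pi$.
\item For $s\ge1$, $\tau$ is not identified in $\mathcal P_s$. There is a literature with $\tau>0$ whose published $p$-values have the same distribution as those of a literature without $p$-hacking. It has $M=2$, $\bar c=c$, $h_1=h_2$, and correlation $1/2$.
\end{enumerate}
\end{theorem}

Part (i) separates $p$-hacking from publication bias. If a share $\varpi$ of all published results is significant and $q<1$, then the average publication probability of an insignificant result, relative to a significant one, is $q(1-\varpi)/((1-q)\varpi)$. This ratio is identified together with $\tau$.

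The intuition is as follows. Planned $t$-statistics contain a full unit of normal noise, so the Fourier transform of their density is bounded by $e^{-\xi^2/2}$. Hacked $t$-statistics are one step away from a bounded set, so their tails decay roughly like $e^{-t^2/(2s^2)}$. The difference between two explanations of the same data has both properties. By the uncertainty principle of \citet{hardy1933}, in the integrated form of \citet{cowling1983}, it must vanish when $s<1$. We deduce part (i) from the quantitative result in Section \ref{sec:stability}.

The failure for $s>1$ does not require unusual behavior. Let $h_1=h_2\sim\mathcal N(0,\sigma_h^2)$, let the correlation be $\rho\in[0,1/2)$, and let every researcher report $T_2$ when $T_1$ is insignificant. Then $\Var(T_2\mid T_1)=(1-\rho)(1+\rho+2\sigma_h^2)/(1+\sigma_h^2)$, which is at least one if $\sigma_h^2\ge\rho^2/(1-2\rho)$. In that case the hacked statistics are themselves a mixture of unit-variance normals, and $G$ has an explanation without $p$-hacking.\footnote{That independent attempts can leave the significant part of the $p$-curve unchanged was noted by \citet[Supplement 3]{simonsohn2014}. \citet{faridani2025} uses normally distributed effects in a similar way to conceal researchers who always report their largest statistic. Assumption \ref{ass:threshold} rules out such researchers.}

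If researchers stop at their first success, the $p$-curve also reveals how many analyses they ran.

\begin{corollary}[Number of analyses]\label{cor:number}
Consider literatures in which researchers compute $T_1,T_2,\dots,T_{M^*}$ in this order, where the event $M^*\ge j$ is determined by $(\vartheta,T_1,\dots,T_{j-1})$. Suppose that they stop and report as soon as a statistic is significant, and report an insignificant statistic if they stop earlier. Suppose also that $\Var(T_j\mid\vartheta,T_1,\dots,T_{j-1})$ is bounded away from zero. Then $G$ determines $E[M^*]/q$ for every step size, and it determines $E[M^*]$ if $s<1$.
\end{corollary}

\section{The accuracy of identification}
\label{sec:stability}

An identification argument that involves tails could be useless in practice, because $G$ is never known exactly. We now determine how errors in $G$ translate into errors in $\tau$. With $\|\cdot\|$ denoting the supremum norm, define
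\[
\Delta_s(\varepsilon):=\sup\left\{|\tau_P-\tau_{P'}|:\ P,P'\in\mathcal P_s,\ \|G_P-G_{P'}\|\le\varepsilon\right\}.
\]
For $s<1$, let $a:=1/s^2$ and consider the disjoint subsets of the complex plane
\[
D:=\{\lambda:|\lambda-1/2|\le1/2\},\qquad S_a:=\{\lambda:\re\lambda\ge a\}.
\]

\begin{definition}[Exponent]\label{def:gamma}
For $\re\lambda>0$, let $\omega_a(\lambda)$ be the probability that a planar Brownian motion started at $\lambda$ hits the imaginary axis before it hits $D\cup S_a$. Set $\gamma(s):=\omega_a(1/s)$.
\end{definition}

\begin{theorem}[Sharp stability]\label{thm:stability}
For every $s\in(0,1)$, $M\ge2$, $b\ge0$, and $\bar c\ge c$,
\[
\Delta_s(\varepsilon)=\varepsilon^{\gamma(s)+o(1)}\qquad\text{as }\varepsilon\downarrow0 .
\]
The same holds if $|\tau_P-\tau_{P'}|$ is replaced by $\|H_P-H_{P'}\|$.
\end{theorem}

The exponent does not depend on the significance level, the number of specifications, or their biases. The following lemma describes it, and Table \ref{tab:gamma} gives numerical values.

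\begin{lemma}\label{lem:gamma}
We have $\gamma(s)=\max_{\lambda\in(0,\infty)}\omega_a(\lambda)$. The function $\gamma$ is continuous and non-increasing, $0<\gamma(s)\le1-s$, and
\[
\pi s^2\cot\frac{\pi s}{2}\ \le\ 1-\gamma(s)\ \le\ 2\tan\frac{\pi s^2}{2}\cot\frac{\pi s}{2}.
\]
In particular, $\gamma(s)=1-2s+O(s^3)$ as $s\downarrow0$, and $\gamma(s)\to0$ as $s\uparrow1$.
\end{lemma}

\begin{table}[ht]
\centering
\caption{Bounds on the exponent from Lemma \ref{lem:gamma}}
\label{tab:gamma}
\smallskip
\begin{tabular}{lccccc}
\toprule
Step size $s$ & 0.1 & 0.2 & 0.3 & 0.4 & 0.5\\
Correlation $\rho=1-s^2/2$ & 0.995 & 0.980 & 0.955 & 0.920 & 0.875\\
\midrule
Lower bound on $\gamma(s)$ & 0.801 & 0.612 & 0.441 & 0.293 & 0.171\\
Upper bound on $\gamma(s)$ & 0.802 & 0.614 & 0.446 & 0.309 & 0.215\\
\bottomrule
\end{tabular}
\end{table}

Theorem \ref{thm:stability} combines two constructions. The first is a linear filter that removes the hacked results from the $p$-curve.

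\begin{proposition}[Filter]\label{prop:upper}
Let $s\in(0,1)$ and $\eta>0$. There are linear maps $\mathcal L_\varepsilon$, depending only on $(s,\eta,\varepsilon)$, with the following property. For every $(M,b,\bar c)$ and all sufficiently small $\varepsilon$,
\[
\|\mathcal L_\varepsilon\hat G-H_P\|\le\varepsilon^{\gamma(s)-\eta}
\]
for every $P\in\mathcal P_s$ and every CDF $\hat G$ on $(0,1]$ with $\|\hat G-G_P\|\le\varepsilon$.
\end{proposition}

The second is a way to $p$-hack that leaves as small a trace as possible.

\begin{proposition}[Least detectable $p$-hacking]\label{prop:lower}
Let $s\in(0,1)$ and $\eta>0$. For all sufficiently small $\varepsilon$, there are literatures $P_0,P_1\in\mathcal P(s,2,0,c)$ that publish only significant results and have the following properties. There is no $p$-hacking in $P_0$, $\tau_{P_1}\ge\varepsilon^{\gamma(s)+\eta}$, and $|dG_{P_0}/dG_{P_1}-1|\le\varepsilon$.
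\end{proposition}

The geometry in Definition \ref{def:gamma} comes from the functions $t\mapsto e^{-\lambda t^2/2}$ with complex $\lambda$, which also appear in Hardy's work. For $\lambda$ inside $D$, such a function is a (complex) mixture of unit-variance normals, so it resembles planned results. For $\lambda$ in $S_a$, its tails are thin enough to resemble hacked results. For imaginary $\lambda$ it is merely bounded, like an error in $G$. A filter corresponds to a holomorphic function of $\lambda$ that is close to one on $D$, close to zero on $S_a$, and not too large on the imaginary axis. The harmonic measure $\omega_a$ governs the trade-off between these requirements. At $s=1$ the sets $D$ and $S_a$ touch, and no filter exists.

Proposition \ref{prop:upper} is deterministic, so the source of the error in $\hat G$ does not matter. It may come from sampling with dependence within papers, from rounding, or from the normal approximation. It may also come from a fraction $\varepsilon$ of the significant results that violate our assumptions in an arbitrary way. The share $\tau$ among the remaining results is then still determined up to $\varepsilon^{\gamma(s)-\eta}$.

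\section{Statistical inference on p-hacking}
\label{sec:inference}

Suppose now that we observe $n$ independent draws from $G$, with empirical CDF $\hat G$. The passage from a modulus of continuity to optimal rates follows \citet{donoho1991}. Throughout, $s\in(0,1)$ and $(M,b,\bar c)$ are fixed. The literatures in Proposition \ref{prop:lower} publish no insignificant results, so our lower bounds also apply to procedures that use all published $p$-values.

\subsection{Estimation}

By \eqref{eq:H}, a natural estimator is $1-(\mathcal L_\varepsilon\hat G)(\alpha)$ with $\varepsilon=\sqrt{\log n/n}$. It is a sample average of a function of the $p$-values.

\begin{theorem}[Minimax rate]\label{thm:estimation}
With the infimum taken over all estimators,
\[
\inf_{\hat\tau}\ \sup_{P\in\mathcal P_s}E_P|\hat\tau-\tau_P|=n^{-\gamma(s)/2+o(1)} .
\]
Moreover, for every $\eta>0$ there is an estimator that does not depend on $(s,M,b,\bar c)$ and whose maximal risk is $O(n^{-\gamma(s)/2+\eta})$ on every $\mathcal P(s,M,b,\bar c)$ with $s<1$.
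\end{theorem}

For example, if a step changes the sample by one percent, the optimal rate is about $n^{-0.40}$. If it changes the sample by a quarter, the rate is only about $n^{-0.1}$. Worst-case accuracy thus deteriorates well before identification fails.

\subsection{Confidence intervals and tests}

Fix $\beta\in(0,1/2)$ and let $\varepsilon_n:=\sqrt{\log(2/\beta)/(2n)}$. Let $CI_n$ be the convex hull of
\[
\{\tau_P:\ P\in\mathcal P_s,\ \|G_P-\hat G\|\le\varepsilon_n\}.
\]
This is the $F$-localization principle of \citet{ignatiadis2022}, applied to our model.\footnote{The proof of Proposition \ref{prop:upper} uses membership in $\mathcal P_s$ only through the inequalities in Lemma \ref{lem:reduced} in Appendix \ref{app:details}. One can therefore impose just these inequalities without affecting the conclusions of Theorem \ref{thm:inference}(i). The endpoints are then the values of two infinite-dimensional linear programs.} Consider also the testing problem
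\begin{equation}\label{eq:test}
H_0:\text{ no $p$-hacking}\qquad\text{against}\qquad H_1:\tau>0,
\end{equation}
where both hypotheses allow any publication bias satisfying Assumption \ref{ass:publication}. We reject if $\inf_P\|G_P-\hat G\|>\varepsilon_n$, with the infimum taken over literatures satisfying $H_0$. This is a projection test in the spirit of \citet{faridani2025}, restricted to significant results. It does not depend on $(s,M,b,\bar c)$.

\begin{theorem}[Optimal inference]\label{thm:inference}
\text{ }
\begin{enumerate}[label=(\roman*)]\setlength\itemsep{0pt}
\item For every $n$ and every $P\in\mathcal P_s$, $CI_n$ contains $\tau_P$ with probability at least $1-\beta$. Its length is at most $n^{-\gamma(s)/2+o(1)}$ in every sample. Any interval with this coverage has maximal expected length at least $n^{-\gamma(s)/2+o(1)}$.
\item The test of \eqref{eq:test} has size at most $\beta$ for every $n$. For each $\eta>0$, its power tends to one uniformly over $P\in\mathcal P_s$ with $\tau_P\ge n^{-\gamma(s)/2+\eta}$. For any tests of size at most $\beta$, the minimal power over $P\in\mathcal P_s$ with $\tau_P\ge n^{-\gamma(s)/2-\eta}$ is at most $\beta+o(1)$.
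\end{enumerate}
\end{theorem}

Once publication bias is allowed under the null, detecting $p$-hacking therefore has the same rate exponent as measuring it.

\section{Conclusion}

Under threshold $p$-hacking, the $p$-curve identifies the share of hacked results, separately from publication bias and for any distribution of true effects, exactly when the step size is below one standard error. The optimal rate exponent for estimation, confidence intervals, and testing is $\gamma(s)/2$. The rates are sharp up to factors $n^{o(1)}$, and we have not studied the finite-sample accuracy of the filter. The lower bounds use the freedom of the model: the hardest literatures have heavy-tailed effects and researchers who sometimes pass over a significant alternative. Narrower models may allow faster rates.

\appendix

\section{Auxiliary results}
\label{app:details}

Throughout the appendix, $a=1/s^2$ and $\gamma=\gamma(s)$. The letter $C$ denotes positive constants that may change from line to line. They may depend on $(\alpha,s,M,b,\bar c,\eta)$, but not on $N$, $\varepsilon$, or the literature.

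\subsection{Decomposition of the distribution of t-statistics}

Let $Q$ be the distribution of $|T_J|$ among published significant results, that is, the image of $G$ under $cv$. Let $\mu:=\Pi/q$ and
\[
f_\mu(t):=\int\left[\phi(t-h)+\phi(t+h)\right]d\mu(h),\qquad t\ge0,
\]
so that $H(p)=\int_{cv(p)}^\infty f_\mu(t)dt$. Define a signed measure on $[0,\infty)$ by $R:=Q-f_\mu\,dt$.

\begin{lemma}\label{lem:reduced}
For every literature in $\mathcal P_s$, the total mass of $\mu$ is at most $1/\alpha$, that of $|R|$ is at most $2/\alpha$, and
\[
|R|\big((t,\infty)\big)\le\frac{M^2}{\alpha}e^{-a(t-t_0)^2/2}\qquad\text{for }t\ge t_0:=(1+s)\bar c+b .
\]
Hence, for each $a'<a$, $\int e^{a't^2/2}d|R|(t)$ is bounded uniformly over $\mathcal P_s$.
\end{lemma}

\begin{proof}
The two-sided test has power at least $\alpha$, so Assumption \ref{ass:threshold} gives $q\ge\Pr(|T_1|>c)\ge\alpha$. This proves the first two claims. For Borel sets $A\subset(\bar c,\infty)$, Assumptions \ref{ass:threshold}--\ref{ass:publication} give
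\[
qR(A)=\Pr(|T_J|\in A)-\Pr(|T_1|\in A)=\Pr(|T_J|\in A,\ J\ne1).
\]
Fix $\vartheta$ and let $j$ be within one step of $l$. The triangle inequality for standard deviations gives $|\kappa|\le1+s$. If $|T_j|>t$ and $|T_l|\le\bar c$, then $T_j-\kappa T_l$ differs from its mean by more than $t-t_0$. This variable is normal with variance at most $s^2$, so the event has probability at most $e^{-a(t-t_0)^2/2}$. Now use Assumption \ref{ass:step}, sum over the pairs $(j,l)$, and integrate over $\vartheta$.
\end{proof}

Conversely, every sufficiently thin-tailed distortion can be produced by $p$-hacking. Let $\pi_0$ be the standard Cauchy density and $f_0:=\phi*\pi_0$. Note that $f_0(x)\ge1/(C(1+x^2))$.

\begin{lemma}\label{lem:embed}
Let $s\in(0,1]$. There is $c_0>0$ such that, for every measurable $r$ with $0\le r(x)\le c_0e^{-ax^2/2}$, there is a literature in $\mathcal P(s,2,0,c)$ in which $T_J$ has density $f_0+r$ on $\{|x|>c\}$, exactly the significant results are published, and $\tau\ge\int_{|x|>c}r(x)dx$.
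\end{lemma}

\begin{proof}
Let $h_1=h_2$ have density $\pi_0$ and let the correlation be $1-s^2/2$. Then $T_2-T_1\sim\mathcal N(0,s^2)$ is independent of $(T_1+T_2)/2$, whose density at $y$ is at least $1/(C(1+y^2))$. Let $\bar r$ be the density of the measure $\Pr(T_2\in\cdot\,,|T_1|\le c)$. For $x>c$, integrating the joint density over $T_1\in[c/2,c]$ gives
\[
\bar r(x)\ge\frac{e^{-a(x-c/2)^2/2}}{C(1+x^2)}\ge c_0e^{-ax^2/2}
\]
for some $c_0>0$. The case $x<-c$ is symmetric. If $|T_1|\le c<|T_2|$, let $J=2$ with probability $r(T_2)/\bar r(T_2)$. In all other cases let $J=1$. Then $T_J$ has the stated density, and $q\tau=\int_{|x|>c}r(x)dx$.
\end{proof}

\subsection{Rational functions with prescribed modulus}

The next lemma is a standard discretization of an equilibrium measure \citep[cf.][]{bagby1967}. For $\sigma\ge0$, let $\mathbb H_\sigma:=\{\re\lambda>-\sigma\}$.

\begin{lemma}\label{lem:blaschke}
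Let $K\subset\mathbb H_\sigma$ be a finite union of closed discs and rectangles that is symmetric about the real axis. Let $u_K(\lambda)$ be the probability that Brownian motion started at $\lambda$ hits $K$ before leaving $\mathbb H_\sigma$. There are rational functions $B_N$, $N\ge1$, with all zeros in $K$, $|B_N|\le1$ on $\mathbb H_\sigma$, and $B_N\ge0$ on $(-\sigma,\infty)$, such that
\begin{enumerate}[label=(\alph*)]\setlength\itemsep{0pt}
\item $N^{-1}\log|B_N|\to-u_K$ uniformly on compact subsets of $\mathbb H_\sigma\setminus K$;
\item $\limsup_N\max_KN^{-1}\log|B_N|\le-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By translation, take $\sigma=0$. The Green function of $\mathbb H_0$ is proportional to $g(\lambda,\zeta):=\log|(\lambda+\bar\zeta)/(\lambda-\zeta)|$. The probability that killed Brownian motion hits a compact nonpolar set at a positive time is the Green potential of a finite measure on that set \citep[Section 8.2]{morters2010}. Every point of $K$ is regular by the cone condition. Hence there is a finite measure $\nu$ on $K$ with
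\begin{equation}\label{eq:potential}
u_K(\lambda)=\int g(\lambda,\zeta)d\nu(\zeta)\qquad\text{for all }\lambda\in\mathbb H_0,
\end{equation}
and this integral equals one on $K$. We may take $\nu$ to be symmetric about the real axis.

Choose $\lfloor N\nu(K)/2\rfloor$ points $\zeta_{N,l}\in K$ whose empirical distributions converge weakly to $\nu/\nu(K)$, and set
\[
B_N(\lambda):=\prod_l\frac{(\lambda-\zeta_{N,l})(\lambda-\bar\zeta_{N,l})}{(\lambda+\bar\zeta_{N,l})(\lambda+\zeta_{N,l})}.
\]
Each factor has modulus at most one on $\mathbb H_0$ and is non-negative on $(0,\infty)$. Moreover, $-N^{-1}\log|B_N|=\int g(\cdot,\zeta)d\nu_N(\zeta)$, where $\nu_N:=N^{-1}\sum_l(\delta_{\zeta_{N,l}}+\delta_{\bar\zeta_{N,l}})$ converges weakly to $\nu$. Weak convergence is uniform over bounded equicontinuous families, which gives (a).

For (b), fix $\eta>0$. The open sets $\{\lambda:\int\min\{g(\lambda,\zeta),L\}d\nu(\zeta)>1-\eta\}$ increase with $L$ and cover $K$, so one of them contains $K$. The kernel $\min\{g,L\}$ is continuous on $K\times K$. Hence $\int g\,d\nu_N\ge\int\min\{g,L\}d\nu_N>1-2\eta$ on $K$ for large $N$.
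\end{proof}

\section{Proofs}

\subsection{Proof of Lemma \ref{lem:gamma}}

Let $\Omega:=\mathbb H_0\setminus(D\cup S_a)=\{0<\re\lambda<a,\ \re(1/\lambda)<1\}$. The function $\omega_a$ is bounded and harmonic on $\Omega$. Except at $0$ and $\infty$, it has boundary values one on the imaginary axis and zero elsewhere, so it is positive on $\Omega$. We use the maximum principle for bounded harmonic functions, which allows finitely many exceptional boundary points.

\medskip
\noindent\textit{Location of the maximum.} The map $\lambda\mapsto a/\lambda$ preserves $\Omega$ and the imaginary axis, so $\omega_a(a/\lambda)=\omega_a(\lambda)$. It therefore suffices to show $\omega_a(x)\le\omega_a(\sqrt a)$ for $x\in(\sqrt a,a)$. Let $\varrho:=(x\sqrt a)^{1/2}\in(\sqrt a,x)$ and $\lambda^*:=\varrho^2/\bar\lambda$. If $\lambda\in\Omega':=\Omega\cap\{|\lambda|>\varrho\}$, then $0<\re(1/\lambda^*)<a/\varrho^2<1$ and $|\lambda^*|<a$, so $\lambda^*\in\Omega$. The function $\omega_a(\lambda^*)-\omega_a(\lambda)$ is harmonic on $\Omega'$. It vanishes on $|\lambda|=\varrho$ and on the imaginary axis, and it is non-negative on $\re\lambda=a$. Hence it is non-negative at $\lambda=x$, where $\lambda^*=\sqrt a$.

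\medskip
\noindent\textit{Monotonicity and continuity.} The maximum principle gives $\omega_a(\lambda)\le1-\re\lambda/a$ for $0<\re\lambda\le a$, and so $\gamma\le1-s$. For $a<a'$ we have $\omega_a\le\omega_{a'}$, and $\omega_{a'}\le1-a/a'$ on $S_a$. The maximum principle then gives $0\le\omega_{a'}-\omega_a\le1-a/a'$ everywhere. Taking maxima over $(0,\infty)$ proves both claims.

\medskip
\noindent\textit{Bounds.} Let
\[
\chi(\lambda):=\frac{\pi}{2a}\re\cot\frac{\pi\lambda}{2a}=\re\frac1\lambda-\sum_{l\ge1}\re\frac{2\lambda}{4a^2l^2-\lambda^2}.
\]
This function is bounded and harmonic on $\Omega$, and it vanishes on the lines $\re\lambda=0$ (for $\lambda\ne0$) and $\re\lambda=a$. On $\partial D\setminus\{0\}$ we have $\re(1/\lambda)=1$, and the $l$th summand equals $2(4a^2l^2-|\lambda|^2)\re\lambda/|4a^2l^2-\lambda^2|^2\ge0$. It is at most $2/(4a^2l^2-1)$ because $|\lambda|\le1$. Thus $\chi(1)\le\chi\le1$ there. Comparing boundary values gives
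\[
\chi(1)\,(1-\omega_a(\lambda))\le\chi(\lambda)+\chi(a/\lambda)\le1-\omega_a(\lambda)\qquad\text{on }\Omega .
\]
Setting $\lambda=\sqrt a$ yields the stated bounds. \qed

\subsection{Proof of Proposition \ref{prop:upper}}

We prove the bound with exponent $\gamma-3\eta$ for $0<\eta<\gamma/3$, which suffices.

\medskip
\noindent\textit{Step 1: enlarging the sets.} For $\sigma\in(0,1/2)$, let $D_\sigma:=\{\re(1/\lambda)\ge1-\sigma\}\cup\{0\}$. This is the closed disc with diameter $[0,1/(1-\sigma)]$. Almost every Brownian path from $\sqrt a$ that hits the imaginary axis before the closed set $D\cup S_a$ enters the open left half-plane before it hits that set. Such a path leaves $\mathbb H_\sigma$ before hitting $D_\sigma\cup S_{a-\sigma}$ for all small $\sigma$. By Fatou's lemma, we can fix $\sigma$ so that this last event has probability greater than $\gamma-\eta/3$. In particular, $\sqrt a\notin D_\sigma\cup S_{a-\sigma}$.

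\medskip
\noindent\textit{Step 2: the transfer function.} Let $\delta:=\eta/(3\sqrt{a+1})$, $L:=2/\delta^2$, and
\[
K:=D_\sigma\cup\{a-\sigma\le\re\lambda\le a+L,\ |\operatorname{Im}\lambda|\le L\}.
\]
Take $B_N$ from Lemma \ref{lem:blaschke} for $K\subset\mathbb H_\sigma$, and define
\[
A_N(\lambda):=\frac{B_N(\lambda)\,e^{-\delta N\sqrt{\lambda+1}}}{(\lambda+1)^4},\qquad Z_N:=\int_0^\infty A_N(x)dx .
\]
On $\mathbb H_\sigma$ we have $\re\sqrt{\lambda+1}\ge\sqrt{|\lambda+1|/2}$. The exponential factor therefore has modulus at most one on $\mathbb H_\sigma$ and at most $e^{-N}$ on $S_{a-\sigma}\setminus K$. With Lemma \ref{lem:blaschke}(b), we obtain for large $N$
\[
|A_N(\lambda)|\le|\lambda+1|^{-4}\ \text{ on }\mathbb H_\sigma,\qquad |A_N(\lambda)|\le e^{-(1-\eta)N}|\lambda+1|^{-4}\ \text{ on }D_\sigma\cup S_{a-\sigma}.
\]
By Step 1 and continuity, $u_K<1-\gamma+\eta/3$ on a compact interval in $(1,a)\setminus K$ around $\sqrt a$. On this interval the exponential factor is at least $e^{-\eta N/3}$. Since $A_N\ge0$ on $[0,\infty)$, Lemma \ref{lem:blaschke}(a) gives $Z_N\ge e^{-(1-\gamma+\eta)N}$ for large $N$.

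Define $\Psi_N(\lambda):=Z_N^{-1}\int_0^\infty A_N(\lambda+x)dx$. This function is holomorphic on $\mathbb H_\sigma$, with $\Psi_N(0)=1$ and $\Psi_N'=-A_N/Z_N$. Using $|\lambda+1+x|^2\ge|\lambda+1|^2+x^2$ and the convexity of $D_\sigma$, we get
\begin{align}
|\Psi_N(\lambda)|&\le Ce^{(1-\gamma+\eta)N}|\lambda+1|^{-3}&&\text{on }\mathbb H_\sigma,\label{eq:psi1}\\
|\Psi_N(\lambda)|&\le Ce^{-(\gamma-2\eta)N}|\lambda+1|^{-3}&&\text{on }S_{a-\sigma},\label{eq:psi2}\\
|\Psi_N(\lambda)-1|&\le e^{-(\gamma-2\eta)N}|\lambda|&&\text{on }D_\sigma.\label{eq:psi3}
\end{align}

\medskip
\noindent\textit{Step 3: the kernel.} Let
\[
k_N(v):=\frac1{2\pi i}\int_{\re\lambda=x_0}e^{\lambda v}\Psi_N(\lambda)d\lambda .
\]
By \eqref{eq:psi1} and Cauchy's theorem, $k_N$ does not depend on $x_0>-\sigma$ and is continuously differentiable. It is real because $\Psi_N(\bar\lambda)=\overline{\Psi_N(\lambda)}$. Letting $x_0\to\infty$ shows that $k_N(v)=0$ for $v\le0$. Taking $x_0=-\sigma/2$ with \eqref{eq:psi1}, and $x_0=a-\sigma$ with \eqref{eq:psi2}, gives for $v\ge0$
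\begin{align}
|k_N(v)|+|k_N'(v)|&\le Ce^{(1-\gamma+\eta)N}e^{-\sigma v/2},\label{eq:k1}\\
|k_N(v)|&\le Ce^{-(\gamma-2\eta)N}e^{(a-\sigma)v}.\label{eq:k2}
\end{align}
By Fourier inversion, $\int_0^\infty e^{-\lambda v}k_N(v)dv=\Psi_N(\lambda)$ for $\re\lambda\ge0$.

\medskip
\noindent\textit{Step 4: the kernel reproduces normal mixtures.} We claim that, for all $x\ge0$,
\begin{equation}\label{eq:reproduce}
\left|\int_0^\infty k_N(v)f_\mu\big(\sqrt{x^2+2v}\big)dv-f_\mu(x)\right|\le Ce^{-(\gamma-2\eta)N}.
\end{equation}
Consider the bounded continuous function
\[
\mathcal E(\xi):=\int_0^\infty k_N(v)\cos\big(\xi\sqrt{x^2+2v}\big)dv-\cos(\xi x).
\]
Since $\phi(t-h)+\phi(t+h)=\frac2\pi\int_0^\infty e^{-\xi^2/2}\cos(\xi t)\cos(\xi h)d\xi$, the left side of \eqref{eq:reproduce} is at most $\alpha^{-1}\int_0^\infty e^{-\xi^2/2}|\mathcal E(\xi)|d\xi$. For $\re z>0$ we have $\int_0^\infty e^{-z\xi^2/2}\cos(\xi t)d\xi=\sqrt{\pi/(2z)}\,e^{-t^2/(2z)}$. Fubini's theorem then gives
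\[
\int_0^\infty e^{-z\xi^2/2}\mathcal E(\xi)d\xi=\sqrt{\frac{\pi}{2z}}\,e^{-x^2/(2z)}\big(\Psi_N(1/z)-1\big).
\]
On the line $\re z=1-\sigma$ we have $1/z\in D_\sigma$. By \eqref{eq:psi3}, the right side has modulus at most $2e^{-(\gamma-2\eta)N}|z|^{-3/2}$, which is integrable along the line. The left side is the Laplace transform of $y\mapsto\mathcal E(\sqrt{2y})/\sqrt{2y}$. Inverting it along this line gives
\[
|\mathcal E(\xi)|\le Ce^{-(\gamma-2\eta)N}\,\xi\,e^{(1-\sigma)\xi^2/2},\qquad\xi>0,
\]
with $C$ independent of $x$. This proves \eqref{eq:reproduce}.

\medskip
\noindent\textit{Step 5: the filter.} Let $N:=\lceil\log(1/\varepsilon)\rceil$, and let $\hat Q$ be the image of $\hat G$ under $cv$. Define
\[
\psi_x(t):=t\,k_N\!\left(\frac{t^2-x^2}{2}\right),\qquad\hat f(x):=\int\psi_x\,d\hat Q,
\]
and, with $t_p:=\max\{cv(p),\sqrt{2N}\}$,
\[
(\mathcal L_\varepsilon\hat G)(p):=\int_{cv(p)}^{t_p}\hat f(x)dx+\hat Q\big((t_p,\infty)\big).
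\]
Note that $\psi_x$ vanishes on $[0,x]$. Write $\hat Q=f_\mu\,dt+R+(\hat Q-Q)$ and integrate $\psi_x$ against each term.

By \eqref{eq:reproduce} and the substitution $v=(t^2-x^2)/2$, the first term gives $f_\mu(x)$ up to an error of $Ce^{-(\gamma-2\eta)N}$. By \eqref{eq:k2} and Lemma \ref{lem:reduced}, the second gives at most
\[
Ce^{-(\gamma-2\eta)N}\int te^{(a-\sigma)t^2/2}d|R|(t)\le Ce^{-(\gamma-2\eta)N}
\]
in absolute value. For the third, integration by parts, \eqref{eq:k1}, and $t^2-x^2\ge(t-x)^2$ for $t\ge x$ give the bound
\[
\varepsilon\int_x^\infty|\psi_x'(t)|dt\le C\varepsilon e^{(1-\gamma+\eta)N}\int_x^\infty(1+t^2)e^{-\sigma(t-x)^2/4}dt\le C(1+x^2)e^{-(\gamma-\eta)N}.
\]
Hence $|\hat f-f_\mu|\le CNe^{-(\gamma-2\eta)N}$ on $[0,\sqrt{2N}]$. Finally, Lemma \ref{lem:reduced} with $a'=1$ gives
\[
\left|\hat Q\big((t_p,\infty)\big)-\int_{t_p}^\infty f_\mu(t)dt\right|\le\varepsilon+|R|\big((\sqrt{2N},\infty)\big)\le Ce^{-N}.
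\]
Altogether, $\|\mathcal L_\varepsilon\hat G-H\|\le CN^{3/2}e^{-(\gamma-2\eta)N}\le\varepsilon^{\gamma-3\eta}$ for small $\varepsilon$. \qed

\subsection{Proof of Proposition \ref{prop:lower}}

We prove the claim with exponent $\gamma+5\eta$ for $0<\eta<(1-\gamma)/5$, which suffices. The aim is to construct a non-negative function that is exactly a signed normal mixture and that has thin tails up to a small error. The main tool is Cauchy's formula with a damping factor, as in Carleman's formulas \citep[see][]{aizenberg1993}.

\medskip
\noindent\textit{Step 1: contours.} We work in $\mathbb H_0$. Let $K=K_1\cup K_2$, where $K_1\ni1/2$ and $K_2\ni a+1$ are closed discs with real centers in the interiors of $D$ and $S_a$. Let these discs increase to the interiors. Brownian motion enters the interior of $D\cup S_a$ immediately after hitting its boundary, so $u_K$ increases to $1-\omega_a$. By Lemma \ref{lem:gamma}, this limit is at least $1-\gamma$ on $(0,\infty)$. Each $u_K$ is lower semicontinuous by \eqref{eq:potential}. By compactness, we can fix $K$ with $u_K>1-\gamma-\eta$ on $[1/2,a+1]$.

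Let $\Gamma_1$ and $\Gamma_2$ be circles concentric with $K_1$ and $K_2$, slightly larger, and still in the interiors of $D$ and $S_a$. Let $\Gamma_0$ be the circle with diameter $[1/L,L]$. On it, $\re\lambda\le(1+|\lambda|^2)/L$. Since $2g(\lambda,\zeta)=\log(1+4\re\lambda\re\zeta/|\lambda-\zeta|^2)$, we can fix $L$ so large that $\Gamma_0$ encloses $\Gamma_1$ and $\Gamma_2$ and $u_K<\eta$ on $\Gamma_0$. Let $\lambda_1$ be the rightmost point of $\Gamma_1$ and $\lambda_2$ the leftmost point of $\Gamma_2$.

By Lemma \ref{lem:blaschke}(a), for large $N$ we have $|B_N|\le e^{-(1-\gamma-2\eta)N}$ on $[\lambda_1,\lambda_2]$, $|B_N|\ge e^{-(1+\eta)N}$ on $\Gamma_1\cup\Gamma_2$, and $|B_N|\ge e^{-2\eta N}$ on $\Gamma_0$. With $\Lambda:=e^{(\gamma+4\eta)N}$ and $\lambda\in[\lambda_1,\lambda_2]$, this gives
\begin{equation}\label{eq:ratio}
\left|\frac{B_N(\lambda)}{B_N(\zeta)}\right|\le
\begin{cases}\Lambda,&\zeta\in\Gamma_1\cup\Gamma_2,\\ \Lambda e^{-N},&\zeta\in\Gamma_0.\end{cases}
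\end{equation}

\medskip
\noindent\textit{Step 2: a function with two representations.} For $z\in\mathbb C$ and $j=0,1,2$, let
\[
I_j(z):=\frac{z^2}{2}\int_{\lambda_1}^{\lambda_2}\frac1{2\pi i}\oint_{\Gamma_j}\frac{B_N(\lambda)}{B_N(\zeta)}\,\frac{e^{-\zeta z^2/2}}{\zeta-\lambda}\,d\zeta\,d\lambda ,
\]
with the circles oriented counterclockwise. The segment meets $\Gamma_1$ and $\Gamma_2$ at right angles, so $\iint|\zeta-\lambda|^{-1}|d\zeta|\,d\lambda<\infty$. Thus each $I_j$ is entire. By symmetry about the real axis, it is real on $\mathbb R$.

The function $\zeta\mapsto e^{-\zeta z^2/2}/B_N(\zeta)$ is holomorphic near the closed region inside $\Gamma_0$ and outside $\Gamma_1$ and $\Gamma_2$. Cauchy's formula at each $\lambda\in(\lambda_1,\lambda_2)$ gives
\[
I_0-I_1-I_2=\frac{z^2}{2}\int_{\lambda_1}^{\lambda_2}e^{-\lambda z^2/2}d\lambda=e^{-\lambda_1z^2/2}-e^{-\lambda_2z^2/2}.
\]
We can therefore define
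\[
d(z):=e^{-\lambda_1z^2/2}+I_1(z)=e^{-\lambda_2z^2/2}-I_2(z)+I_0(z),\qquad d(0)=1 .
\]
Write $z=x+iy$. The quadratic form $\re(\zeta z^2)+y^2$ in $(x,y)$ has trace one and determinant $\re\zeta-|\zeta|^2$. It is thus positive definite, uniformly over $\zeta\in\Gamma_1$. Moreover, $\min_{\Gamma_2}\re\zeta>a$ and $\min_{\Gamma_0}\re\zeta>0$. These strict inequalities absorb the factor $z^2$. By \eqref{eq:ratio}, the two representations give, for some $\sigma>0$ independent of $N$,
\[
|d(z)|\le C\Lambda e^{y^2/2-\sigma|z|^2},\qquad|d(x)|\le C\Lambda e^{-\sigma x^2}\big(e^{-ax^2/2}+e^{-N}\big).
\]

\medskip
\noindent\textit{Step 3: positivity.} Let $w(z):=\Lambda^{-2}d(z/\sqrt2)^2$. Then $w(0)=\Lambda^{-2}$ and
\begin{equation}\label{eq:w}
|w(z)|\le Ce^{y^2/2-\sigma|z|^2},\qquad0\le w(x)\le Ce^{-\sigma x^2}\big(e^{-ax^2/2}+e^{-2N}\big).
\end{equation}
The function $m(h):=\int w(h+iy)\phi(y)dy$ is real, and $|m(h)|\le Ce^{-\sigma h^2}$. For independent standard normal $Y_1$ and $Y_2$, the mean value property of entire functions gives
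\[
(\phi*m)(x)=E\,w(x+Y_1+iY_2)=w(x).
\]
Let $W:=\int_{\mathbb R}w(x)dx$. The Fourier transform of $w$ is bounded in modulus by $W$, because $w\ge0$, and by $Ce^{-\xi^2/2}$, because $w=\phi*m$. Splitting the inversion integral at $|\xi|=2\sqrt N$ gives $w(0)\le(2/\pi)\sqrt N\,W+Ce^{-2N}$. Since $\gamma+4\eta<1$, it follows that $W\ge\Lambda^{-2}/\sqrt N$ for large $N$.

\medskip
\noindent\textit{Step 4: the two literatures.} Let $w^*(x):=w(x-c)+w(x+c)$ and $m^*(h):=m(h-c)+m(h+c)$. Then $w^*=\phi*m^*$ and
\[
\int_{|x|>c}w^*(x)dx=2W-\int_{-2c}^{2c}w(x)dx\ge W .
\]
The bounds on $m$ and on $w(x)$ remain valid for $m^*$ and $w^*$ with $\sigma/2$ in place of $\sigma$. Hence, with $c_0$ from Lemma \ref{lem:embed}, there is $c_1>0$, independent of $N$, such that
\[
c_1|m^*|\le\pi_0\qquad\text{and}\qquad c_1w^*(x)\le c_0e^{-ax^2/2}+e^{-2N}f_0(x).
\]
Let $r(x):=\min\{c_1w^*(x),c_0e^{-ax^2/2}\}$, so that $0\le c_1w^*-r\le e^{-2N}f_0$. Let $P_1$ be the literature that Lemma \ref{lem:embed} provides for this $r$. Let $P_0$ have no $p$-hacking, let its $h_1$ have density proportional to $\pi_0+c_1m^*$, and let it publish exactly the significant results.

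On $\{|x|>c\}$, the published $t$-statistics have densities proportional to $f_0+c_1w^*$ under $P_0$ and to $f_0+r$ under $P_1$. The ratio of these functions lies in $[1,1+e^{-2N}]$. After normalization, $|dG_{P_0}/dG_{P_1}-1|\le e^{-2N}$. Moreover,
\[
\tau_{P_1}\ge\int_{|x|>c}r(x)dx\ge c_1W-e^{-2N}\ge\frac{c_1e^{-2(\gamma+4\eta)N}}{\sqrt N}-e^{-2N}.
\]
Taking $N:=\lceil\frac12\log(1/\varepsilon)\rceil$ gives $\tau_{P_1}\ge\varepsilon^{\gamma+5\eta}$ for small $\varepsilon$. \qed

\subsection{Proofs of Theorems \ref{thm:id} and \ref{thm:stability} and Corollary \ref{cor:number}}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
Suppose that $\|G_P-G_{P'}\|\le\varepsilon$. Apply Proposition \ref{prop:upper} to both literatures with $\hat G=G_P$. By \eqref{eq:H}, $|\tau_P-\tau_{P'}|\le\|H_P-H_{P'}\|\le2\varepsilon^{\gamma-\eta}$ for small $\varepsilon$. The pair in Proposition \ref{prop:lower} belongs to $\mathcal P_s$ and satisfies $\|G_{P_0}-G_{P_1}\|\le\varepsilon$ and $\tau_{P_1}-\tau_{P_0}\ge\varepsilon^{\gamma+\eta}$. Since $\eta$ is arbitrary, both claims follow.
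\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:id}]
(i) Both literatures belong to one class $\mathcal P_s$ with $s<1$, obtained by taking the larger value of each constant. Since $\gamma>0$, letting $\varepsilon\downarrow0$ in Theorem \ref{thm:stability} shows that they have the same $H$. By \eqref{eq:H}, they have the same $\tau$, $q$, and $G_0$. Finally, $G_0$ determines $E\cos(\xi T_1)=e^{-\xi^2/2}\int\cos(\xi h)d\Pi(h)$ for all $\xi$, and therefore $\Pi$.

(ii) Apply Lemma \ref{lem:embed} with $s=1$ and $r(x)=c_0e^{-x^2/2}$. The resulting literature has $\tau>0$, and its published $t$-statistics have density proportional to $f_0+c_0\sqrt{2\pi}\,\phi$ on $\{|x|>c\}$. The same distribution arises without $p$-hacking if exactly the significant results are published and the distribution of $h_1$ is proportional to $\pi_0(h)dh+c_0\sqrt{2\pi}\,\delta_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:number}]
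The measure $A\mapsto\sum_j\Pr(M^*\ge j,\ T_j\in A)$ has total mass $E[M^*]$. Given $(\vartheta,T_1,\dots,T_{j-1})$, the event $M^*\ge j$ is known, and $T_j$ is normal with variance at least some $\sigma_0^2>0$. The measure is thus the convolution of $\mathcal N(0,\sigma_0^2)$ with a finite measure, so it has a real analytic density $f^*$. At most one computed statistic is significant, and if there is one, it is reported. Hence $(f^*(t)+f^*(-t))/q$ is the density of $Q$ on $(c,\infty)$. By analytic continuation, $G$ determines this function on $[0,\infty)$, where its integral is $E[M^*]/q$. If $s<1$, then $G$ also determines $q$ by Theorem \ref{thm:id}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:estimation} and \ref{thm:inference}}

We use the Dvoretzky--Kiefer--Wolfowitz inequality, $\Pr(\|\hat G-G\|>\varepsilon)\le2e^{-2n\varepsilon^2}$ \citep{massart1990}. With $\bar\varepsilon_n:=\sqrt{\log n/n}$, the event $\mathcal A_n:=\{\|\hat G-G\|\le\bar\varepsilon_n\}$ has probability at least $1-2n^{-2}$.

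For the lower bounds, take $P_0$ and $P_1$ from Proposition \ref{prop:lower} with $\varepsilon=n^{-1/2}/\log n$. Then $\tau_n:=\tau_{P_1}\ge n^{-\gamma/2-\eta}$ for large $n$. The $\chi^2$-divergence between the two laws of the sample is at most $(1+\varepsilon^2)^n-1\to0$. Hence their total variation distance $d_n$ tends to zero.

\begin{proof}[Proof of Theorem \ref{thm:estimation}]
Every estimator satisfies $E_{P_0}|\hat\tau|+E_{P_1}|\hat\tau-\tau_n|\ge\tau_n(1-d_n)$, which gives the lower bound. It remains to prove the second claim, for which we use the selection method of \citet{lepskii1990}.

We may assume that $\eta<1$. By Lemma \ref{lem:gamma}, for each integer $j\ge1$ with $j\eta<1$ we can choose $s_j$ with $\gamma(s_j)=j\eta$, and $s_j$ decreases in $j$. Let $\hat\tau_j:=1-(\mathcal L_{\bar\varepsilon_n}\hat G)(\alpha)$, using the filter for $(s_j,\eta/2)$, and let $r_j:=\bar\varepsilon_n^{\,(j-1/2)\eta}$. Let $\hat\jmath$ be the largest $j$ such that $|\hat\tau_j-\hat\tau_l|\le2r_l$ for all $l\le j$. Our estimator $\hat\tau$ is $\hat\tau_{\hat\jmath}$, truncated to $[0,1]$.

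Let $P\in\mathcal P_s$. If $s>s_1$, then $\gamma(s)\le\eta$ and the claim is trivial. Otherwise, let $j^*$ be the largest $j$ with $s_j\ge s$, so that $\gamma(s)\le(j^*+1)\eta$. For large $n$, Proposition \ref{prop:upper} gives $|\hat\tau_l-\tau_P|\le r_l$ on $\mathcal A_n$ for all $l\le j^*$. On $\mathcal A_n$ we thus have $\hat\jmath\ge j^*$ and $|\hat\tau-\tau_P|\le3r_{j^*}$. The risk is at most $3\bar\varepsilon_n^{\,\gamma(s)-3\eta/2}+2n^{-2}=O(n^{-\gamma(s)/2+\eta})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inference}]
Coverage and size follow from $\Pr(\|\hat G-G\|>\varepsilon_n)\le\beta$.

(i) The length of $CI_n$ is at most $\Delta_s(2\varepsilon_n)$, which equals $n^{-\gamma/2+o(1)}$ by Theorem \ref{thm:stability}. Under $P_0$, any interval with the stated coverage contains both $0$ and $\tau_n$ with probability at least $1-2\beta-d_n$. Its expected length is therefore at least $(1-2\beta-d_n)\tau_n$, and $\eta$ is arbitrary.

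(ii) Let $P\in\mathcal P_s$, and suppose that $\mathcal A_n$ occurs and the test does not reject. For large $n$, some literature $P'$ without $p$-hacking then has $\|G_{P'}-G_P\|\le2\bar\varepsilon_n$. Since $P'\in\mathcal P_s$ and $\tau_{P'}=0$, we get $\tau_P\le\Delta_s(2\bar\varepsilon_n)<n^{-\gamma/2+\eta}$ for large $n$. Hence the power is at least $1-2n^{-2}$ whenever $\tau_P\ge n^{-\gamma/2+\eta}$. Conversely, $P_0$ satisfies $H_0$, so any test of size at most $\beta$ has power at most $\beta+d_n$ against $P_1$.
\end{proof}

\end{document}
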